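\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A gluing construction of K3 surfaces of type III]
{A gluing construction of K3 surfaces along cycles of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
With a view to degenerations of type III, Koike asked whether a K3 surface can be
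glued from complements of neighborhoods of cycles of rational curves in rational
surfaces. We show that this is impossible as asked, and that it becomes possible
once one explicit neck is inserted. The construction imposes one real condition on
the periods, and we prove that it yields almost every K3 surface satisfying this
condition. In particular, it describes a dense set of fibers in every non-isotrivial
family of K3 surfaces.
\end{abstract}

\section{Introduction}

Let $Y$ be a smooth rational surface and $D\subset Y$ an anticanonical cycle of $n$
rational curves (for $n=1$, a rational curve with a node). Let $t=e^{2\pi i\theta}$,
where $\theta$ is a real irrational number such that
\begin{equation}\label{eq:arith}
\lim_{m\to\infty}|t^m-1|^{1/m}=1 .
\end{equation}
All Diophantine numbers, and hence almost all real numbers, satisfy \eqref{eq:arith}.
Let $q$ be a holomorphic function with $|q|<1$ on a disc or an annulus $B$ centered
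at the origin. Denote by $N(q,B)$ the quotient of $\C^*\times B$ by
\[
(z,w)\longmapsto (q(tw)\,z,\ tw),
\]
modified over the zeros of $q$ in the same way as the Tate curve (\S\ref{ss:tate}).
We call $(Y,D)$ a \emph{cap} when a neighborhood of $D$ is identified with
$N(w^n,\{|w|<R\})$. A \emph{gluing of type $(n_+,n_-)$ with rotation number $\theta$}
is a compact surface
\[
M_+\cup N(q,B)\cup M_-,\qquad q(w)=c\,w^{-n_-}\prod_{j=1}^{n_++n_-}(w-a_j),
\]
where $M_\pm$ is the complement of a closed neighborhood of the cycle in a cap with
$n_\pm$ components. The three pieces are open complex submanifolds, and the
transition maps are explicit (\S\ref{ss:gluing}). Our main result is the following
realization theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a K3 surface with a holomorphic $2$-form $\sigma$. Let
$J\subset H_2(X,\Z)$ be a primitive totally isotropic sublattice of rank two with a
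basis whose periods are $1$ and $\theta$, where $\theta\in\R$ satisfies
\eqref{eq:arith}. Assume that no $\delta\in J^\perp$ with $\delta^2=-2$ has a real
period. Then, for all $n_+,n_-\in\{1,\dots,6\}$, the surface $X$ is biholomorphic to
a gluing of type $(n_+,n_-)$ whose rotation number lies in the
$\mathrm{GL}_2(\Z)$-orbit of $\theta$. For $n_+=n_-=1$, both caps are blow-ups of
$\mathbb{P}^2$ at nine (possibly infinitely near) points of a nodal cubic.
\end{theorem}

The basic properties of the construction are as follows.

\begin{theorem}\label{thm:gluing}
{\rm (i)} Every gluing is a K3 surface, and it carries two disjoint tori with periods
$1$ and $\theta$. Any two caps with the same $t$ can be glued, with $M_\pm$
containing any given compact subset of $Y_\pm\setminus D_\pm$.

{\rm (ii)} The neck cannot be omitted: no K3 surface is covered by pieces of the
form $M_\pm$ which overlap only in their collars.

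{\rm (iii)} For every $\theta$ satisfying \eqref{eq:arith}, there is a holomorphic
family of gluings over the punctured disc whose monodromy $T$ is of type III, that
is, $(T-1)^3=0$ and $(T-1)^2\neq0$.
\end{theorem}

By (i), the periods of gluings lie on countably many real hypersurfaces of the period
domain, one for each $J$, defined by the reality of the ratio of the periods on $J$.
The hypotheses of Theorem \ref{thm:main} hold at almost every point of each of these
hypersurfaces. Thus the two theorems determine the set of glued K3 surfaces up to a
null subset of these hypersurfaces. We do not treat this null set. It does not
prevent the following consequence, which has no genericity hypothesis.

\begin{corollary}\label{cor:dense}
Consider a holomorphic family of K3 surfaces over a connected complex manifold, with
non-constant period map. Then the fibers which are gluings of type $(1,1)$ and have
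the smallest Picard number occurring in the family form a dense subset of the base.
In particular, every degeneration of type III has glued fibers arbitrarily close to
the central fiber, and glued surfaces of Picard number one are dense in the moduli
space of polarized K3 surfaces of every degree.
\end{corollary}

The model for these results is the construction of Koike and Uehara \cite{KU1}. They
used Arnol'd's theorem \cite{A} to glue two nine-point blow-ups of $\mathbb{P}^2$ along
neighborhoods of smooth cubics, which corresponds to degenerations of type II. They
obtained projective examples in \cite{KU2}, and Lequen \cite{L} showed that almost
every K3 surface arises from their construction. In \cite[Theorem 1.1]{K}, Koike
proved the analogue of Arnol'd's theorem for cycles of rational curves, with the aim
of treating type III. In our language, it says that $(Y,D)$ is a cap whenever the
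normal bundle of $D$ is unitary flat and Diophantine. He then asked whether the
pieces $M_\pm$ can be assembled into a K3 surface \cite[Question 5.4]{K}. Theorem
\ref{thm:gluing} (ii), made precise in Proposition \ref{prop:no}, answers this
question negatively. The consequences he was aiming at hold nevertheless: each of his
pieces embeds in a K3 surface, which therefore contains Levi-flat nilmanifolds with
dense leaves that are not tori, and the construction degenerates with monodromy of
type III.

The proof of Theorem \ref{thm:main} rests on two facts. The first is a lower bound
for the size of the standard neighborhood of an anticanonical hexagon, uniform both
in $\theta$ and as the surface degenerates (Proposition \ref{prop:hex}). We obtain it
by writing the leaves near the hexagon as infinite products. The second is that the
inequalities on the periods which make the gluing possible are all given by
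$(-2)$-classes. Hence the gluing realizes every period lying deep enough in a Weyl
chamber of $J^\perp/J$. Since $\theta$ is irrational, a change of basis of $J$ moves
the period of $X$ as deep into its chamber as we like.

Several ingredients have precedents. The idea of changing the marking in order to
reach a region where a construction works is due to Verbitsky \cite{Ve}, and was used
in this setting in \cite{L}; here no ergodic theory is needed. Chen, Filip, Sun,
Tosatti and Zhang \cite{CFSTZ} discovered, by a different method, that the Levi-flat
structure near an anticanonical curve exists without arithmetic conditions, although
full linearization can fail \cite{FT}. Tate-type quotients twisted by an automorphism
of the base appear, in dimension three, in work on the six-sphere; see \cite[\S2]{Vi}.
The shape of our surfaces, two caps joined by a neck with a circle action, is that of
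the collapsing metrics of \cite{HSVZ}. Its relation to the chambers of
$\mathrm{II}_{1,17}$ is studied in \cite{ABE} and \cite{O}.

The paper is arranged as follows. In \S2 we define the gluing and prove Theorem
\ref{thm:gluing} (i). In \S3 we prove the uniform estimate for hexagons. In \S4 we
prove Theorem \ref{thm:main}. In \S5 we prove the rest of Theorem \ref{thm:gluing}
and Corollary \ref{cor:dense}.

\section{Preliminaries}

We write $\chi$ for the topological Euler number. Condition \eqref{eq:arith} means
that, for each $\epsilon>0$, we have $|a+b\theta|\geq e^{-\epsilon(|a|+|b|)}$ for all
but finitely many $(a,b)\in\Z^2$. It is therefore invariant under $\mathrm{GL}_2(\Z)$.

\subsection{Notation and twisted Tate surfaces}\label{ss:tate}

Let $B$ be a disc or an annulus centered at $0$. Let $q$ be holomorphic on $B$ with
$|q|<1$, and assume that its zeros in $B\setminus\{0\}$ are simple. For $k\in\Z$ set
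\[
Z_k=\{(u_k,v_k,w)\in\C^2\times B\mid u_kv_k=q(t^{-k}w)\}.
\]
Glue $Z_k\cap\{v_k\ne0\}$ to $Z_{k+1}\cap\{u_{k+1}\neq0\}$ over $B$ by $v_ku_{k+1}=1$.
Resolve minimally the singular points, which can only lie over $w=0$, and call the
result $\widetilde N$. The maps $Z_k\to Z_{k+1}$, $(u,v,w)\mapsto(u,v,tw)$, define an
automorphism $\gamma$ of $\widetilde N$. In the coordinate $z=u_0$ it reads
$\gamma(z,w)=(q(tw)z,tw)$.

Since $|q|<1$, the closed sets $\{|u_k|\le1,\ |v_k|\le1\}$ form a locally finite cover
of $\widetilde N$, and $\gamma$ shifts them by one step. Hence $\gamma$ generates a
free and properly discontinuous action (compare \cite[Proposition 2.1]{Vi}). We set
$N(q,B)=\widetilde N/\langle\gamma\rangle$. The function $|w|$ descends to $N(q,B)$
and is proper as a map onto its image. The form
\[
\sigma=\frac1{(2\pi i)^2}\,\frac{dz}{z}\wedge\frac{dw}{w}
\]
also descends. It is holomorphic and nowhere zero where $w\neq0$. We will use the
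following three properties.

(a) The construction is compatible with rescaling $w$. It is also compatible with
inversion: the maps $Z_k\to Z_{-k}$, $(u,v,w)\mapsto(v,u,1/w)$, identify $N(q,B)$ with
$N(q(1/w),B^{-1})$ for the same $t$, and they preserve $\sigma$.

(b) If $q$ has no zero on the circle $|w|=\rho>0$, the \emph{level} $\{|w|=\rho\}$ is
a compact Levi-flat hypersurface. Its leaves are the images of the curves
$\C^*\times\{w\}$, and they are dense because $\theta$ is irrational. A holomorphic
function on $N(q,B)$ is bounded on such a leaf, hence constant on the level, hence
constant.

(c) The circle acts by $(u_k,v_k)\mapsto(e^{i\phi}u_k,e^{-i\phi}v_k)$. A level as in
(b) is a principal circle bundle over a $2$-torus, whose Euler number is, up to sign,
the winding number of $q$. Each zero $a\ne0$ of $q$ gives one fixed point. For a path
$c$ in $\{w\neq0\}$, let $S(c)$ be the surface swept out by the orbits along $c$. Then
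\begin{equation}\label{eq:sweep}
\int_{S(c)}\sigma=\frac1{2\pi i}\int_c\frac{dw}{w}.
\end{equation}
Consider an embedded disc which is invariant near its boundary, the boundary being an
orbit. We define its \emph{relative self-intersection} by displacing the boundary to a
neighboring orbit. A \emph{thimble} is an embedded disc $S(c)$, where $c$ ends at a
fixed point near which $S(c)$ is a plane $v=e^{i\phi}\bar u$. Two such planes meet with
sign $-1$, so a thimble has relative self-intersection $-1$.

The following lemma is the only place where \eqref{eq:arith} is used.

\begin{lemma}\label{lem:cob}
Let $g=\sum_{m\ne0}g_mw^m$ be holomorphic on $B$, with $|q|<1$ and $|qe^g|<1$. Then
there is an isomorphism $N(q,B)\to N(qe^g,B)$ which preserves $|w|$, $\sigma$ and the
circle action, and which depends holomorphically on parameters.
\end{lemma}

\begin{proof}
By \eqref{eq:arith}, the series $h(w)=\sum_{m\neq0}g_mw^m/(1-t^{-m})$ converges on $B$.
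It satisfies $h(w)-h(t^{-1}w)=g(w)$. The maps
\[
(u_k,v_k,w)\longmapsto\bigl(u_ke^{h(t^{-k}w)},\ v_ke^{-h(t^{-k-1}w)},\ w\bigr)
\]
respect the gluing of the charts and commute with $\gamma$.
\end{proof}

\subsection{The standard model and examples of caps}

For $n\ge1$ and $R\leq1$, set $N_n(R)=N(w^n,\{|w|<R\})$. Here $\widetilde N$ is covered
by the toric charts $(zw^{-k},\,w^{k+1}/z)$, $k\in\Z$, and the divisor
$\{w=0\}\subset N_n(R)$ is a cycle of $n$ rational curves, along which $\sigma$ has a
simple pole. This is the standard model of \cite[Examples 2.1 and 2.4]{K}.

Thus a cap is a rational surface $Y$ with an open embedding $N_n(R)\subset Y$ such
that the cycle $D$ is anticanonical. The bundle $\mathcal O(D)$ is flat on $N_n(R)$, so
$K_Y^2=D^2=0$ and $\chi(Y)=12$. By (b), $\sigma$ extends to a meromorphic form on $Y$
with divisor $-D$. For $0<\rho<R$ we have
\begin{equation}\label{eq:euler}
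\chi\bigl(Y\setminus N_n(\rho)\bigr)=12-n .
\end{equation}

\begin{example}
Blow up nine smooth points of a plane cubic with only nodes, taking $3d$ points on
each component of degree $d$. If the normal bundle of the strict transform is unitary
flat with Diophantine rotation number, the result is a cap with $n\leq3$ by
\cite[Theorem 1.1]{K}. These are the surfaces of \cite[Question 5.4]{K}. Caps with
$n=6$ are constructed in \S3.
\end{example}

\subsection{Definition of the gluing and proof of Theorem \ref{thm:gluing} (i)}
\label{ss:gluing}

Let $Y_\pm\supset N_{n_\pm}(R_\pm)$ be caps with the same $t$, and set $m=n_++n_-$.
Choose distinct $a_1,\dots,a_m\in\C^*$ and $\mu_\pm\in\C^*$ with
$\prod_j(-a_j)=\mu_+^{n_+}\mu_-^{-n_-}$. Put $w_+=w/\mu_+$ and $w_-=1/(\mu_-w)$, and define
\begin{equation}\label{eq:q}
q(w)=w_+^{n_+}\prod_{j=1}^m\Bigl(1-\frac{a_j}{w}\Bigr)
=w_-^{n_-}\prod_{j=1}^m\Bigl(1-\frac{w}{a_j}\Bigr).
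\end{equation}
We require that the annulus $B=\{|w_+|<R_+,\ |w_-|<R_-\}$ contain all the $a_j$, and
that $|q|<1$ on $B$. By the maximum principle, the first requirement gives
\begin{equation}\label{eq:qbound}
\sup_B|q|\le 2^m\max\{R_+^{n_+},R_-^{n_-}\}.
\end{equation}
So both requirements are met if we shrink $R_\pm$ and take $|\mu_\pm|$ large.

On $B_+=B\cap\{|w|>\max_j|a_j|\}$ we have $q=w_+^{n_+}e^g$, where
$g=\sum_j\log(1-a_j/w)$ has no constant term. Set $\rho_+=\max_j|a_j|/|\mu_+|$.
Lemma \ref{lem:cob} identifies $N(q,B_+)$ with the collar $\{\rho_+<|w_+|<R_+\}$ of
\[
M_+=Y_+\setminus\overline{N_{n_+}(\rho_+)} .
\]
By (a), the inner end of $N(q,B)$ is identified in the same way with a collar of an
open set $M_-\subset Y_-$. The resulting compact surface $X=M_+\cup N(q,B)\cup M_-$ is,
by definition, a gluing of type $(n_+,n_-)$. The radii $\rho_\pm$ tend to $0$ as
$|\mu_\pm|\to\infty$.

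The forms $\sigma$ on the three pieces agree, so $K_X$ is trivial. The Euler number of
the neck is the number $m$ of fixed points of the circle action. By \eqref{eq:euler},
\[
\chi(X)=(12-n_+)+m+(12-n_-)=24 .
\]
A compact surface with trivial canonical bundle is a K3 surface, a torus or a primary
Kodaira surface \cite[Chapter VI]{BHPV}, and the last two have $\chi=0$. Hence $X$ is a
K3 surface.

Finally, we define two loops in a level. The loop $c_1$ is the circle $z=1$. The loop
$c_2$ follows the circle $z=1$ from $w_0$ to $tw_0$ through the angle $2\pi\theta$, and
then runs inside $\C^*\times\{tw_0\}$ to the point $\gamma(1,w_0)$. They project to a
basis of the first homology of the $2$-torus in (c). Set
\[
e_1=[S(c_1)],\qquad e_2=[S(c_2)] .
\]
By \eqref{eq:sweep} their periods are $1$ and $\theta$. The two tori can be moved to
different levels, so $e_i\cdot e_j=0$ for all $i,j$. This proves Theorem
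\ref{thm:gluing} (i). \qed

\section{Uniform size of the standard neighborhood of a hexagon}

\subsection{Notation and statement}

Let $b=(b_k)_{k\in\Z}$ be a sequence in $\C^*$ such that
\begin{equation}\label{eq:b}
b_{k+6}=t\,b_k,\qquad \frac{b_{k+1}}{b_{k-1}}=\frac{b_{k+4}}{b_{k+2}},\qquad
b_0b_1\cdots b_5=1 .
\end{equation}
The sequences $(x_k)$ in $\C^*$ which satisfy
\begin{equation}\label{eq:rec}
x_{k-1}x_{k+1}=\frac{b_k}{b_{k-1}}\,x_k
\end{equation}
form a surface isomorphic to $(\C^*)^2$. They satisfy $x_{k-1}x_{k+2}=b_{k+1}/b_{k-1}$,
so $x_{k+6}=x_k$ by \eqref{eq:b}. The six charts $(x_k,1/x_{k+1})\in\C^2$ compactify
this surface to the toric del Pezzo surface of degree $6$. In the $k$-th chart, the
axis $\{1/x_{k+1}=0\}$ lies on a boundary curve $D_k$ with coordinate $x_k$, and the
other axis lies on $D_{k+1}$.

Let $Y(b)$ be the blow-up at the six points $\{x_k=-1\}\in D_k$. The strict transform
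$D$ of the boundary is an anticanonical hexagon. It is the polar divisor of the form
\[
\sigma_Y=(2\pi i)^{-2}\,d\log x_k\wedge d\log(1/x_{k+1}),
\]
which does not depend on $k$.

\begin{proposition}\label{prop:hex}
There is an absolute constant $\varepsilon_0\in(0,1/16)$ with the following property.
For every $\theta$ satisfying \eqref{eq:arith} and every $b$ satisfying \eqref{eq:b},
there is an open embedding
\[
\Psi\colon N_6(R)\longrightarrow Y(b),\qquad R=\varepsilon_0\min_k|b_k|\le\varepsilon_0,
\]
which maps the cycle onto $D$, satisfies $\Psi^*\sigma_Y=\sigma$, and depends
holomorphically on $b$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:hex} (Step 1: Construction of the leaves)}

Let $\kappa\colon\Z\to\Z$ be the $6$-periodic function which takes the values
$0,1,1,0,-1,-1$ at $0,\dots,5$. It is odd, and $\kappa(d-1)+\kappa(d+1)=\kappa(d)$. For
$r=(r_k)\in\ell^\infty(\Z)$ with $\|r\|<1/2$, set
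\begin{align*}
G_k(r)&=\sum_{j\le k<l}\kappa(l-j)\log(1-r_jr_{j+1}\cdots r_{l-1}),\\
\Theta_k(r)&=r_k\exp\bigl(G_{k-1}(r)-G_k(r)+G_{k+1}(r)\bigr).
\end{align*}
There are $d$ terms with $l-j=d$, so $|G_k|\le2\sum_dd\,\|r\|^d\le8\|r\|$. Hence
$\Theta=(\Theta_k)$ is a holomorphic map into $\ell^\infty(\Z)$. It commutes with the
shift, and its derivative at $0$ is the identity. So it has a holomorphic inverse on a
ball of some radius $\varepsilon_0<1/16$, and the inverse commutes with the shift. The
map $\Theta$ involves neither $\theta$ nor $b$, so $\varepsilon_0$ is absolute.

For $|w|<R$, define $r(w)$ by
\begin{equation}\label{eq:r}
\Theta_k(r(w))=w/b_k\qquad(k\in\Z).
\end{equation}
Then $r_k(w)$ is $w/b_k$ times a nowhere vanishing function with value $1$ at $w=0$,
and $r_{k+6}(tw)=r_k(w)$. For $w\neq0$, define points $z_j=z_j(w)$ by $z_0=1$ and
$z_{j+1}=r_jz_j$. Define meromorphic functions of $z\in\C^*$ by
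\[
F_k(z)=\prod_{j<k}\Bigl(1-\frac z{z_j}\Bigr)^{\kappa(j-k)}
\prod_{j>k}\Bigl(1-\frac{z_j}z\Bigr)^{\kappa(j-k)},\qquad
\xi_k=-\frac z{z_k}\cdot\frac{F_k(z)}{F_k(z_k)} .
\]
The products converge because $\|r\|<1/2$.

We claim that the $\xi_k$ satisfy \eqref{eq:rec}. By the recursion for $\kappa$, all
factors of $F_{k-1}F_{k+1}/F_k$ with $j\ne k$ cancel. What remains is
$(1-z_k/z)/(1-z/z_k)=-z_k/z$. Since $\kappa$ is odd, we also have
$F_k(z_k)=\exp(G_k-G_{k-1})$. Therefore
\[
\frac{\xi_{k-1}\xi_{k+1}}{\xi_k}
=\frac{r_{k-1}}{r_k}\cdot\frac{F_k(z_k)}{F_{k-1}(z_{k-1})F_{k+1}(z_{k+1})}
=\frac{\Theta_{k-1}(r)}{\Theta_k(r)}=\frac{b_k}{b_{k-1}} ,
\]
as claimed.

Thus $x_k=\xi_k(z,w)$ defines a map $\Psi$ into the open torus, away from the curves
$z=z_j(w)$. Along $z=z_k$, the function $1+\xi_k$ vanishes and $1/\xi_{k+1}$ has a
simple zero. So $(1+\xi_k)\xi_{k+1}$ is holomorphic there. This means that $\Psi$
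extends holomorphically into the chart of the blow-up which does not meet the strict
transform of $D_k$. We obtain a holomorphic map
\[
\Psi\colon\C^*\times\{0<|w|<R\}\longrightarrow Y(b)\setminus D .
\]

Set $Q=r_0r_1\cdots r_5$. Then $|Q|<1$, and $Q=w^6e^{g}$ with $g(0)=0$ by
\eqref{eq:b}. We have $z_{j+6}(tw)=Q(tw)z_j(w)$, and hence
$\xi_{k+6}(Q(tw)z,tw)=\xi_k(z,w)$. Since $\xi_{k+6}=\xi_k$, the map $\Psi$ is invariant
under the automorphism $\gamma$ associated with $Q$.

\subsection{Proof of Proposition \ref{prop:hex} (Step 2: Extension over the cycle)}

Consider the $k$-th toric chart of $\widetilde N$. The functions
\[
U=z/z_k,\qquad V=z_{k+1}/z
\]
are the toric coordinates multiplied by units which depend only on $w$. They are local
coordinates along $\{w=0\}=\{UV=0\}$, and $UV=r_k(w)$. Apart from the factor $1-V$ of
$F_k$ and the factor $(1-U)^{-1}$ of $F_{k+1}$, all factors of these two products are
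equal to $1$ on $w=0$. Writing $(x,y)=(x_k,1/x_{k+1})$, we get
\begin{equation}\label{eq:xy}
x\circ\Psi=-U(1-V)\,A,\qquad y\circ\Psi=-V(1-U)\,A',
\end{equation}
where $A$ and $A'$ are holomorphic near $\{UV=0\}$ and equal to $1$ on it.

Along the strict transform of $D_k\setminus\{x=\infty\}$, the surface $Y(b)$ has
coordinates $(x,\,y/(1+x))$. The function $1+x\circ\Psi$ vanishes on $U=1$ and equals
$1-U$ on $V=0$. So near $V=0$ the map $\Psi$ reads
\[
(U,V)\longmapsto\bigl(-U+O(V),\ -V+O(V^2)\bigr).
\]
As $k$ varies, these formulas cover all of $\{w=0\}$. Hence $\Psi$ defines a holomorphic
map on $N(Q,\{|w|<R\})$, which we identify with $N_6(R)$ by Lemma \ref{lem:cob}. It
maps the cycle bijectively onto $D$, and it is a local biholomorphism along the cycle.

The ratio $\Psi^*\sigma_Y/\sigma$ is now a holomorphic function on $N_6(R)$, so it is
constant by (b). By \eqref{eq:xy} its value at a node is $1$. In particular $\Psi$ is a
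local biholomorphism everywhere. Every step above is holomorphic in $b$.

\subsection{Proof of Proposition \ref{prop:hex} (Step 3: Injectivity)}

The map $\Psi$ is locally injective, and it is injective on the cycle. So it is
injective on $N_6(\rho)$ for small $\rho$. Let $\rho\le R$ be the largest such radius,
and suppose that $\rho<R$. Let $H$ be the level $|w|=\rho$.

The map $\Psi$ is not injective on the compact set $\overline{N_6(\rho)}$, since
otherwise it would be injective on a neighborhood of it. Because $\Psi$ is open, two
distinct points of this set with the same image both lie on $H$. Call them partners,
and let $Z\subset H$ be the set of points which have a partner. It is closed and not
empty.

Let $p'$ be a partner of $p$, and let $\varphi$ be the germ of biholomorphism with
$\varphi(p)=p'$ and $\Psi\circ\varphi=\Psi$. It sends $\{|w|<\rho\}$ into
$\{|w|\ge\rho\}$. So on the leaf through $p$, the function $|w\circ\varphi|$ has the
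local minimum $\rho>0$ at $p$. By the minimum principle it is constant near $p$ on this
leaf. Thus $Z$ is a union of leaves, and $Z=H$ by (b).

No point has two partners, because three pairwise disjoint domains with smooth
boundary cannot share a boundary point. Hence the partner map is a free involution
$\iota$ of $H$. It is given locally by the germs $\varphi$, and these exchange the two
sides of $H$. It follows that $\Psi(\overline{N_6(\rho)})$ is open, so it is all of
$Y(b)$. Since $H/\iota$ is a closed $3$-manifold, we get
\[
12=\chi(Y(b))=\chi(N_6(\rho))+\chi(H/\iota)=6,
\]
which is absurd. Therefore $\rho=R$. \qed

\subsection{Discs attached to the nodes}

From now on we regard $Y(b)$ as a cap by means of $\Psi$. The next lemma shows that the
numbers $|b_k|$, which determine the radius $R$, can be read from periods.

\begin{lemma}\label{lem:disc}
For each $k$ and each $\rho\in(0,R)$ there is an embedded disc
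$\Delta_k\subset Y(b)\setminus N_6(\rho)$ with the following properties. It meets the
level $|w|=\rho$ exactly in its boundary, which is an orbit. It is invariant near the
boundary, and its relative self-intersection is $-1$. Finally,
\begin{equation}\label{eq:disc}
\Im\int_{\Delta_k}\sigma=\frac1{2\pi}\log\frac{|b_k|}{\rho},
\end{equation}
where $\Delta_k$ is oriented near its boundary as $S(c)$ for a path $c$ running toward
the boundary.
\end{lemma}

\begin{proof}
The discs can be moved from one level to another by an equivariant isotopy which
permutes the levels. By Stokes' theorem and \eqref{eq:sweep}, the difference of the two
sides of \eqref{eq:disc} is unchanged under any deformation of the disc in
$Y(b)\setminus D$ during which the boundary remains an orbit. So it suffices to
construct a continuous family of discs with $\rho\to0$ for which this difference tends
to $0$.

With $(x,y)$ as above, put $\varpi=xy/(1+x+y)$, $u=x-\varpi$ and $v=y-\varpi$. The
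surface
\[
\{xy=\varpi(1+x+y)\}=\{uv=\varpi(1+\varpi)\}\subset\C^3
\]
is an affine chart of the blow-up of $\C^2$ at $(-1,0)$ and $(0,-1)$. So it is an open
subset of $Y(b)$. On it we have $D=\{\varpi=0\}$ and
$\sigma=(2\pi i)^{-2}d\log u\wedge d\log\varpi$. The set
\[
\Sigma=\{v=-\bar u,\ -1\le\varpi\le0\}
\]
is the vanishing sphere of this affine quadric, so its self-intersection is $-2$. It
meets $D$ only at the node $u=v=0$. For small $\tau>0$, the computation
\eqref{eq:sweep} in the coordinates $(u,\varpi)$ gives
\begin{equation}\label{eq:sphere}
\Im\int_{\Sigma\cap\{\varpi\le-\tau^2\}}\sigma=-\frac1{2\pi}\log\tau^2 .
\end{equation}

Near the node, consider also the plane $\Pi=\{V=-\bar U\}$. It is invariant under the
circle action of $N_6(R)$, and $|w|=|b_k||U|^2(1+O(|U|))$ on it. By \eqref{eq:xy}, the
ratios $u/U$ and $v/V$ are holomorphic at the node, with value $-1$. Hence $\Pi$ is a
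smooth graph $v=-\bar u+O(|u|^2)$. Multiply the term $O(|u|^2)$ by a cutoff function of
$|u|/\tau$. This deforms $\Sigma$ near the node into a sphere which equals $\Pi$ for
$|u|\le2\tau$ and is unchanged for $|u|\geq3\tau$.

Set $\rho=|b_k|\tau^2$, and remove from this sphere the thimble $\Pi\cap\{|w|<\rho\}$.
What remains is a disc $\Delta_k$ as required, with relative self-intersection
$-2+1=-1$. In the region $\tau/2\le|u|\le3\tau$, the restriction of $\sigma$ to either
sphere is a fixed multiple of $(1+O(\tau))\,du\wedge d\bar u/|u|^2$. The boundaries of
$\Delta_k$ and of the disc in \eqref{eq:sphere} both lie at $|u|=\tau(1+O(\tau))$. So
the two integrals differ by $O(\tau)$, and \eqref{eq:disc} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We identify $H_2$ and $H^2$ by Poincar\'e duality. A \emph{root} is a class of square $-2$.

\subsection{Periods of the gluings of two hexagons}\label{ss:periods}

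Fix $\theta$ satisfying \eqref{eq:arith}. Let $\beta^+$ and $\beta^-$ be sequences, each
of which is the sum of a multiple of $((-1)^k)_k$ and a $3$-periodic sequence with mean
zero. Let $\alpha_0,\dots,\alpha_{12}\in\C$ satisfy $\alpha_1+\dots+\alpha_{12}=0$. The
data $p=(\beta^+,\beta^-,\alpha)$ form a vector space of dimension $3+3+12=18$. Set
\[
b_k^\pm=\exp\Bigl(\beta^\pm_k+\frac{\pi i\theta(2k-5)}6\Bigr),\qquad
\mu_+=\mu_-=e^{\alpha_0},\qquad a_j=e^{\alpha_j}\quad(1\le j\le12).
\]
The sequences $b^\pm$ satisfy \eqref{eq:b}. Let $\mathcal L$ be the set of the $23$
linear forms
\[
\alpha_0+\beta_k^+-\alpha_1,\qquad \alpha_j-\alpha_{j+1},\qquad
\alpha_0+\beta^-_k+\alpha_{12}\qquad(0\le k\le5,\ 1\le j\le11).
\]
They have real coefficients, and their only common zero is $p=0$. Define the non-empty
convex domain
\[
P=\{p\mid \Re\ell(p)>\log(1/\varepsilon_0)\text{ for all }\ell\in\mathcal L\}.
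\]
Take the caps $Y(b^\pm)$ with $R_\pm=\varepsilon_0\min_k|b_k^\pm|$. For $p\in P$ all the
$a_j$ lie in $B$, we have $|a_j|>16|a_{j+1}|$, and \eqref{eq:qbound} gives
\begin{equation}\label{eq:small}
\sup_B|q|\le2^{12}\varepsilon_0^6<2^{-12}.
\end{equation}
So \S\ref{ss:gluing} yields a holomorphic family of K3 surfaces $X_p$, $p\in P$. Since
$P$ is convex, we identify all the lattices $H_2(X_p,\Z)$ with one lattice $\Lambda$.
Let $\omega_p\in\Lambda_\C$ be the class of $\sigma$, and put $J=\Z e_1+\Z e_2$.

\begin{lemma}\label{lem:roots}
The sublattice $J$ is primitive. For each $\ell\in\mathcal L$ there is a root
$\delta_\ell\in J^\perp$ such that
\begin{equation}\label{eq:period}
\omega_p\cdot\delta_\ell=\frac{i}{2\pi}\,\ell(p)+(\text{a real constant})\qquad(p\in P).
\end{equation}
\end{lemma}

\begin{proof}
The six exceptional curves of $Y(b)$ are dual to the components of $D$. Hence
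$H_1(Y(b)\setminus D,\Z)=0$, and so $H_1(M_\pm,\Z)=0$. In the definition of $c_2$, let
$tw_0$ move along a ray which contains no $a_j$. Then the loops $c_1$ and $c_2$ move
continuously across the whole neck, and at its ends they bound chains in $M_\pm$. We
obtain two cycles which meet a fixed level transversally in $c_1$ and $c_2$. Their
intersection matrix with $e_1,e_2$ is, up to sign, that of a basis of the first
homology of a $2$-torus. It is unimodular, so $J$ is primitive.

For $\ell=\alpha_j-\alpha_{j+1}$, join the fixed points over $a_j$ and $a_{j+1}$ by a path
along which $|w|$ decreases and which sweeps out a union of two thimbles. For
$\ell=\alpha_0+\beta_k^+-\alpha_1$, continue the disc $\Delta_k\subset M_+$ by a thimble
along which $|w|$ decreases and which ends at the fixed point over $a_1$. For the
remaining forms, do the same on the other side, using (a).

In each case we get a sphere of self-intersection $-1-1=-2$. Its class $\delta_\ell$ is
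orthogonal to $J$, because the sphere misses some level. By \eqref{eq:sweep} and
\eqref{eq:disc}, we have $\Im\omega_p\cdot\delta_\ell=\Re\ell(p)/2\pi$. The cycles can be
chosen to vary continuously for $p$ in a small open set, so \eqref{eq:period} holds
there. Both sides are holomorphic in $p$, so it holds on $P$.
\end{proof}

The lattice $L=J^\perp/J$ is even and unimodular of signature $(1,17)$. Since
$\Im\omega_p$ is orthogonal to $J$, it defines a vector $\lambda_p\in L_\R$, and
$\lambda_p^2>0$. Choose $18$ linearly independent forms in $\mathcal L$. By
\eqref{eq:period}, the corresponding roots are independent in $L$. So, together with
$e_1$ and $e_2$, they form a basis of $J^\perp_\Q$. It follows that $\lambda_p$ ranges
exactly over the open set
\begin{equation}\label{eq:region}
\Bigl\{\lambda\in L_\R\ \Big|\ \lambda\cdot\delta_\ell>
\frac1{2\pi}\log\frac1{\varepsilon_0}\ \text{ for all }\ell\in\mathcal L\Bigr\}.
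\end{equation}

\begin{proposition}\label{prop:realize}
Let $\omega\in\Lambda_\C$ satisfy $\omega^2=0$, $\omega\cdot e_1=1$ and
$\omega\cdot e_2=\theta$. If $\Im\omega$ defines a vector of \eqref{eq:region}, then
$\omega$ is the period of a gluing of type $(6,6)$.
\end{proposition}

\begin{proof}
Solving \eqref{eq:period} for the $18$ chosen roots, we find $p\in P$ such that
$\omega_p$ and $\omega$ agree on $J^\perp$. Then $\omega-\omega_p\in J_\C$. The equation
$\omega^2=\omega_p^2=0$ forces $\omega-\omega_p\in\C(e_2-\theta e_1)$. It remains to
realize this line.

For $\zeta\in\C$, compose the embedding $N_6(R_+)\subset Y(b^+)$ with the automorphism
$(z,w)\mapsto(e^\zeta z,w)$. This gives another cap, and another gluing $X_{p,\zeta}$.
Let $\psi(|w|)$ be a monotone function which passes from $0$ to $1$ inside $B_+$. The
map $(z,w)\mapsto(e^{\pm\zeta\psi}z,w)$ on the collar extends by the identity of the
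pieces to a diffeomorphism $X_p\to X_{p,\zeta}$. It pulls the $2$-form back to
\[
\sigma\pm\frac{i\zeta}{(2\pi i)^2}\,d\psi\wedge d\arg w .
\]
The form $d\psi\wedge d\arg w$ is a non-zero semidefinite closed $(1,1)$-form on a
K\"ahler surface, so its class is not zero. It vanishes on every surface $S(c)$. The
classes $e_1,e_2,\delta_\ell$ have representatives which are of this form over its
support, so its class is orthogonal to $J^\perp$. Hence the periods of the $X_{p,\zeta}$
fill a complex line through $\omega_p$ and agree with $\omega_p$ on $J^\perp$. By the
first paragraph, this line is $\omega_p+\C(e_2-\theta e_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} when $n_+=n_-=6$}

Denote the sublattice in the theorem by $J_X$. Put $L_X=J_X^\perp/J_X$, and let
$\lambda\in L_X\otimes\R$ be the vector defined by $\Im[\sigma]$. Since $\lambda^2>0$,
the space $\lambda^\perp$ is negative definite, so only finitely many roots
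$\delta\in L_X$ satisfy $|\lambda\cdot\delta|\le1$. By hypothesis no root is orthogonal
to $\lambda$. Hence there is $c>0$ with $|\lambda\cdot\delta|\ge c$ for all roots.

Because $\theta$ is irrational, $J_X$ has a basis $e_1',e_2'$ such that the period
$\epsilon$ of $e_1'$ is positive and as small as we like. We take it so small that
\[
\frac c\epsilon>\frac1{2\pi}\log\frac1{\varepsilon_0}.
\]
Set $\omega=[\sigma]/\epsilon$ and $\theta'=\omega\cdot e_2'$. Then $\theta'$ lies in the
$\mathrm{GL}_2(\Z)$-orbit of $\theta$, so it satisfies \eqref{eq:arith}. Apply
\S\ref{ss:periods} to $\theta'$. Here it is essential that $\varepsilon_0$ does not
depend on the rotation number. Choose $p\in P$ such that $\lambda_p$ is orthogonal to
no root of $L$.

A basis of a primitive isotropic sublattice of rank two in the K3 lattice extends to a
splitting $\mathrm{II}_{1,1}\oplus\mathrm{II}_{1,1}\oplus\mathrm{II}_{1,17}$. So there is
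an isometry $H_2(X,\Z)\to\Lambda$ which sends $e_i'$ to $e_i$, and we may compose it
with any isometry of the last summand. The reflections in roots, together with $-1$,
act transitively on the chambers into which the root hyperplanes divide
$\{x\in L_\R\mid x^2>0\}$. So we may assume that $\lambda$ is sent into the chamber of
$\lambda_p$.

Each $\delta_\ell$ is a root with $\lambda_p\cdot\delta_\ell>0$. Hence
$\lambda\cdot\delta_\ell>0$, and so
\[
\Im\omega\cdot\delta_\ell\ge\frac c\epsilon>\frac1{2\pi}\log\frac1{\varepsilon_0}.
\]
By Proposition \ref{prop:realize}, $\omega$ is the period of one of the gluings
constructed there. Two K3 surfaces with Hodge isometric second cohomology are
biholomorphic, by the global Torelli theorem \cite[Chapter 7, Theorem 5.3]{H}. So $X$ is
biholomorphic to this gluing. \qed

\subsection{Proof of Theorem \ref{thm:main} in general}

We start from the gluing of type $(6,6)$ just obtained, and move part of the neck into
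the caps. Put $i_\pm=6-n_\pm$. Shrink $B$ to an annulus $B'$ by imposing
$|w|<|a_{i_+}|/2$ if $i_+>0$, and $|w|>2|a_{13-i_-}|$ if $i_->0$. Set
\[
q'=q\cdot\prod_{j\le i_+}\Bigl(1-\frac w{a_j}\Bigr)^{-1}
\prod_{j>12-i_-}\Bigl(1-\frac{a_j}w\Bigr)^{-1}.
\]
This Laurent polynomial has the form \eqref{eq:q} for $(n_+,n_-)$ and suitable
$\mu_\pm'$. Its $n_++n_-$ zeros lie in $B'$. Each of the removed factors has modulus at
least $1/2$ on $B'$, so $|q'|<1$ there by \eqref{eq:small}. Lemma \ref{lem:cob} gives
$N(q,B')\cong N(q',B')$.

On a circle in $B'$ which surrounds all zeros of $q'$, the mean of $\log|q'|$ is
$n_+\log|w/\mu_+'|$. So $|w/\mu_+'|<1$ on $B'$. By Lemma \ref{lem:cob} again, the part of
$X$ over $B'\cap\{|w|>|a_{i_++1}|\}$ is an annular part of some $N_{n_+}(R')$. Attach
this standard model to the open subset $M_+\cup\{|w|>|a_{i_++1}|\}$ of $X$. We obtain a
compact surface $Y_+'$ with an anticanonical cycle $D_+'$, such that
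\[
K_{Y'_+}^2=0,\qquad\chi(Y_+')=6+i_++n_+=12 .
\]
All plurigenera of $Y_+'$ vanish, and Noether's formula then gives $h^1(\mathcal O)=0$.
So $b_1=0$ and $p_g=0$, which implies that $Y_+'$ is projective. It is rational by
Castelnuovo's criterion. Thus $Y_+'$ is a cap. The same argument applies on the other
side, and $X$ is the gluing of these two caps with the neck $N(q',B')$.

If $n_\pm=1$, then $D_\pm'$ is irreducible of square zero, so $-K$ is nef and no curve
has square less than $-2$. A rational surface with these properties and $K^2=0$ is the
blow-up of $\mathbb{P}^2$ at nine possibly infinitely near points. Each $(-1)$-curve that
is contracted meets the anticanonical curve once and transversally. So the image of
$D'_\pm$ is a nodal cubic, and the nine points are smooth points of it. \qed

\begin{remark}
The same argument works for $n_+=n_-=0$. Then $q'$ is constant, and the two halves of
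$X$ are compactified by elliptic curves. When $\theta$ is Diophantine, this exhibits $X$
as a gluing in the sense of \cite{KU1} as well.
\end{remark}

\section{Koike's question and degenerations of K3 surfaces of type III}

\subsection{Proof of Theorem \ref{thm:gluing} (ii)}

Let $Y_\nu\supset N_{n_\nu}(R_\nu)$ be caps, with possibly different rotation numbers.
Take $0<\rho_\nu<\rho_\nu'<R_\nu$, and set
\[
M_\nu=Y_\nu\setminus\overline{N_{n_\nu}(\rho_\nu)},\qquad
W_\nu=\{\rho_\nu<|w_\nu|<\rho'_\nu\}.
\]
The following proposition answers \cite[Question 5.4]{K}. It does not use the condition
on the $2$-forms which is imposed there.

\begin{proposition}\label{prop:no}
No K3 surface $X$ has an open covering $X=\bigcup_\nu M_\nu$ with
$M_\nu\cap M_{\nu'}\subset W_\nu$ for all $\nu\ne\nu'$.
\end{proposition}

\begin{proof}
Suppose that there is such a covering. Since $X$ is compact and connected and no
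$M_\nu$ is compact, two members meet, say $M_1$ and $M_2$. Let $H_1\subset W_1$ and
$H_2\subset W_2$ be the levels through a common point. Choose closed semipositive
$(1,1)$-forms
\[
\eta_\nu=\psi_\nu(|w_\nu|)\,d|w_\nu|\wedge d\arg w_\nu\qquad(\nu=1,2)
\]
with compact support in $W_\nu$ and with $\psi_\nu>0$ along $H_\nu$. The class of
$\eta_1$ depends only on the integral of $\psi_1$. So $\eta_1$ is cohomologous to a form
supported in $\{\rho_1'<|w_1|<R_1\}$, and this set is disjoint from $M_2$. Hence
$\int_X\eta_1\wedge\eta_2=0$, and $\eta_1\wedge\eta_2=0$ pointwise.

It follows that the two foliations coincide near $H_1\cap H_2$. So this non-empty closed
set is a union of leaves of both hypersurfaces, and $H_1=H_2=:H$ by (b).

The part of $M_\nu$ lying beyond $H$, on the side away from the cycle, is a connected
component of $X\setminus H$. These two components are different, because
$M_1\setminus W_1$ does not meet $M_2$. Since $H$ is connected, there are no other
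components. By \eqref{eq:euler}, $\chi(X)=24-n_1-n_2<24$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gluing} (iii)}

We use the notation of \S\ref{ss:periods}. Let $p_1$ be the vector with $\alpha_0=1$ and
all other entries zero. Fix $p\in P$. For $0<|\tau|<1$, the surface $X_{p-(\log\tau)p_1}$
depends only on $\tau$. In this family the caps and the $a_j$ are fixed, and $q$ is
multiplied by $\tau^6$. Its monodromy $T$ is induced by the identifications
$X_{p+2\pi ip_1}=X_p$, which hold for all $p\in P$. It fixes $e_1$ and $e_2$.

By \eqref{eq:period}, there is $\nu\in L_\Q$ such that
\[
\omega_{p+rp_1}\cdot x=\omega_p\cdot x+\frac{ir}{2\pi}\,\nu\cdot x\qquad(x\in J^\perp).
\]
Take $r=2\pi i$. For a suitable orientation of the loop we get
$\omega_p\cdot(Tx-x)=-\nu\cdot x$ for all $p\in P$. This number is real, and the
$\lambda_p$ span $L_\R$, so $Tx-x\in J$. It is also rational, and $\theta$ is irrational.
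Therefore
\[
Tx=x-(\nu\cdot x)\,e_1\qquad(x\in J^\perp).
\]
Since $T$ fixes $J$ pointwise, we have $(T-1)\Lambda\subset J^\perp$. Hence $(T-1)^3=0$.

Choose $y\in\Lambda$ with $y\cdot e_1=1$. The identity $Ty\cdot Tx=y\cdot x$ for
$x\in J^\perp$ shows that $Ty-y\equiv\nu$ modulo $J$. So $(T-1)^2y=-\nu^2e_1$, and it
remains to see that $\nu^2\neq0$.

Let $r\to+\infty$. On $X_{p+rp_1}$ we have $|q|=O(e^{-3r})$ over the annulus
$|a_1|<|w|<e^{r/2}$. The part $\{|q|<|z|<1\}$ of the neck over this annulus has volume at
least a constant times $r^2$ for the form $\sigma\wedge\bar\sigma$. The total volume is
$2(\lambda_p+r\nu/2\pi)^2$. Hence $\nu^2>0$. \qed

\subsection{Proof of Corollary \ref{cor:dense}}

Given an open subset of the base, choose a small disc in it on which the period
$\omega(s)\in\Lambda_\C$ is not constant up to scalars, and which passes through a point
with the smallest Picard number. The Picard number jumps at only countably many points
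of the disc. So it suffices to find uncountably many $s$ to which Theorem
\ref{thm:main} applies.

\emph{Step 1: a plane with real ratio.} Let $\omega_0$ be the period at the center. The
isotropic vectors span $H^{1,1}_\R$ there, and $\omega(s)$ is not constant. So some
isotropic $v\in H^{1,1}_\R$ has $\omega(s)\cdot v\not\equiv0$. Add to $\Re\omega_0$ a
suitable vector of $H^{1,1}_\R\cap v^\perp$. This gives an isotropic vector $v'\perp v$
with $\omega_0\cdot v'\neq0$. The function $(\omega\cdot v)/(\omega\cdot v')$ is not
constant, and it vanishes at the center.

The group $\mathrm O(\Lambda_\Q)$ is dense in $\mathrm O(\Lambda_\R)$, as both are
generated by reflections. By Witt's theorem, we can therefore approximate $(v',v)$ by a
rational pair which spans an isotropic plane. By Hurwitz's theorem, the corresponding
ratio still has a zero in the disc, so it is real along an arc.

Let $e_1,e_2$ be a basis of the lattice $J$ of integral points of this plane. Near a
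general point of the arc we can normalize $\omega$ and choose the coordinate $s$ so that
\[
\omega(s)\cdot e_1=1,\qquad\omega(s)\cdot e_2=s .
\]
Some roots may have real periods along the whole arc. We remove them by changing $J$.

\emph{Step 2: removal of the roots.} Write
$\Lambda=\langle e_1,e_1^*\rangle\oplus\langle e_2,e_2^*\rangle\oplus L$, with $e_i^*$
isotropic and $e_i\cdot e_i^*=1$. Take a real point $s_0$ outside a countable set, so
that any root of $L$ with real period at $s_0$ has real period for all real $s$ near
$s_0$. Let $\mathcal R$ be the finite set of these roots, and put $\lambda=\Im\omega(s_0)$.

For $A_1,A_2\in L$, a product of two Eichler transvections gives an isometry $g$ of
$\Lambda$ which fixes $e_1,e_2$ and satisfies
\[
gx=x+(A_1\cdot x)e_1+(A_2\cdot x)e_2\quad(x\in L),\qquad
ge_i^*\equiv e_i^*-A_i\pmod J .
\]
For a large integer $m=1/h$, the vectors $me_1-ge_2^*$ and $me_2+ge_1^*$ span a
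primitive isotropic sublattice $J_m$ with $J_m^\perp=J_m\oplus gL$. Put
$E_i(s)=\omega(s)\cdot ge_i^*$. The ratio of the periods on $J_m$ is
\[
\theta_m(s)=\frac{s+hE_1(s)}{1-hE_2(s)}.
\]
It takes the real value $s_0$ at a point
$s_m=s_0-h\,\bigl(E_1(s_0)+s_0E_2(s_0)\bigr)+O(h^2)$.

Let $\delta\in\mathcal R$ and $f(s)=\omega(s)\cdot g\delta$. The function $f$ is real on
the real axis. Up to the factor $m$, the normalized period of $g\delta$ at $s_m$ has
imaginary part
\begin{equation}\label{eq:first}
\Im\frac{f(s_m)}{1-hE_2(s_m)}
=h\,\bigl[(f-s_0f')\Im E_2-f'\Im E_1\bigr]_{s=s_0}+O(h^2).
\end{equation}
Up to additive constants which do not depend on $A_1,A_2$, we have at $s_0$
\[
f-s_0f'=A_1\cdot\delta,\qquad f'=A_2\cdot\delta,\qquad\Im E_i=-A_i\cdot\lambda .
\]
So the bracket in \eqref{eq:first} is a polynomial in $(A_1,A_2)$ with quadratic part
\[
(A_2\cdot\delta)(A_1\cdot\lambda)-(A_1\cdot\delta)(A_2\cdot\lambda).
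\]
This is not the zero polynomial, because $\delta^2<0$ and the $L$-component of $\lambda$
has positive square. Choose $A_1,A_2$ so that the bracket is non-zero for every
$\delta\in\mathcal R$.

Then, for large $m$, no $g\delta$ with $\delta\in\mathcal R$ has a real normalized period
at $s_m$. The same holds for the other roots of $L$. Indeed, the left side of
\eqref{eq:first}, as a linear function of $\delta\in L$, converges to $\lambda\cdot\delta$,
and the root hyperplanes are locally finite in the positive cone.

Fix such an $m$, and consider the real-analytic arc through $s_m$ on which $\theta_m$ is
real. Along this arc, the imaginary part of the normalized period of each root of
$J_m^\perp$ is real-analytic and not identically zero. So the hypothesis on roots fails
at only countably many points of the arc. Condition \eqref{eq:arith} holds at almost all
of its points, since $\theta_m$ is a local coordinate. Thus Theorem \ref{thm:main} applies
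at almost every point of the arc. \qed

\end{document}
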